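\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\Vol}{Vol}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\title{A short proof of the bounds for\\ non-dissective coverings by planks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A covering of a ball by planks is \emph{non-dissective} if the planks can be laid down one at a time without ever disconnecting what is left of the ball. Kupavskii and Pach proved that any $C\epsilon^{-7/4}$ planks of width $\epsilon$ can be translated to form such a covering of the unit ball in $\R^3$, and that $c\epsilon^{-4/3}$ planks may be too few. We give short, elementary proofs of both statements. The proof of the first one uses only Pythagoras' theorem and an induction, and it lowers the exponent from $7/4$ to $3/2$. A variant of the proof of the second shows that $3/2$ is the correct exponent, and that in $\R^d$ the correct exponent is $d/2$.
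\end{abstract}

\section{Introduction}

The closed region between two parallel hyperplanes of $\R^d$ is a \emph{plank}, and the distance between the hyperplanes is its \emph{width}. Throughout, $B^d$ is the closed ball of radius $1$ about the origin, and $0<\epsilon\le 1$.

Answering a question of Tarski~\cite{Tar32}, Bang~\cite{Ban51} proved that the widths of planks covering a convex body add up to at least the minimal width of the body. For recent work around this theorem, see~\cite{AkP26,BaY26}.
\medskip

Groemer~\cite{Gr81} and Makai and Pach~\cite{MaP83} asked for a converse, in which the planks are given and may be translated but not rotated. For equal widths, the conjecture of Makai and Pach says that any $C_d\epsilon^{-1}$ planks of width $\epsilon$ have translates covering $B^d$. This is known in the plane~\cite{MaP83}, and it is known up to a factor of $\log(1/\epsilon)$ in every dimension~\cite{KuP17}. Groemer's earlier construction needs $O(\epsilon^{-(d+1)/2})$ planks, but it never cuts the uncovered part of the ball in two. Kupavskii and Pach~\cite{KuP26} made this property the subject of a separate problem.

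\begin{defi}
A collection of $n$ planks permits a \emph{non-dissective translative covering} of $B^d$ if its members have translates $P'_1,\ldots,P'_n$, listed in a suitable order, such that each of the sets
$$K_i:=B^d\setminus (P'_1\cup\cdots\cup P'_i)$$
is connected and $K_n$ is empty. Let $f(d,\epsilon)$ be the least $n$ for which every collection of $n$ planks of width $\epsilon$ permits such a covering.
\end{defi}

The empty set counts as connected, so surplus planks do no harm: they can be put at the end of the list.

The main theorem of~\cite{KuP26} states that $c\epsilon^{-4/3}\le f(3,\epsilon)\le C\epsilon^{-7/4}$ for some constants $c,C>0$. We prove it in the following stronger form.

\begin{thm}\label{thm1}
For every $0<\epsilon\le1$, we have
$$\tfrac1{25}\,\epsilon^{-4/3}\le f(3,\epsilon)\le 400\,\epsilon^{-3/2}.$$
\end{thm}

For the lower bound we keep the plan of~\cite{KuP26}: if the normal vectors are well separated, then each plank removes little volume. The new point is to look at the centroid of the removed piece. This replaces the analysis of disks inscribed in a face, as well as the preliminary reductions.

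The upper bound in~\cite{KuP26} is obtained by grouping the planks into nearly parallel clusters, estimating the volume lost by an outer parallel body in two different cases, and balancing the estimates. None of these steps is needed here. As in Groemer's construction, every plank shaves a cap off a convex set. However, we choose the planks in rounds, taking in each round a few whose normal vectors nearly enclose all the unused ones. We select them by the classical device of Dudley~\cite{Du74} and Bronshteyn and Ivanov~\cite{BrI75} for approximating convex sets, which was applied to finite point sets by Chan~\cite{Ch06} and by Yu et al.~\cite{YAPV08}. Agarwal, Har-Peled, and Yu~\cite{AHY08} peeled off such approximating subsets repeatedly, for the purpose of shape fitting.
\smallskip

With a little more work, the same two arguments determine the exponent in all dimensions. Previously, a gap in the exponent remained for every $d\ge3$; see~\cite[Section 4]{KuP26}.

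\begin{thm}\label{thm2}
For every $d\ge3$ there are constants $c_d,C_d>0$ such that, for all $0<\epsilon\le 1/2$,
$$\frac{c_d\,\epsilon^{-d/2}}{(\log(1/\epsilon))^{(d-1)/2}}\le f(d,\epsilon)\le C_d\,\epsilon^{-d/2}.$$
\end{thm}

Sections~\ref{sec2} and~\ref{sec3} contain the entire proof of Theorem~\ref{thm1}, and they rely on no outside results. Theorem~\ref{thm2} is proved in Section~\ref{sec4}, and Section~\ref{sec5} collects some remarks.

\section{Proof of Theorem~\ref{thm1} -- Lower bound}\label{sec2}

We use a classical property of the centroid, due to Minkowski and Radon (see~\cite{BoF34}), and include its proof.

\begin{lem}\label{lem1}
Let $X\subset\R^d$ be a bounded convex set of positive volume, lying on one side of a hyperplane $\Pi$. If the centroid of $X$ is within distance $t$ of $\Pi$, then all of $X$ is within distance $(d+1)t$ of $\Pi$.
\end{lem}

\begin{proof}
We may assume that $X$ is closed. Let $p\in X$ have the largest distance $M$ from $\Pi$. For $0\le s\le M$, shrinking $X$ towards $p$ by the factor $1-s/M$ gives a subset of $X$ at distance at least $s$ from $\Pi$. The distance of the centroid from $\Pi$ is the average distance over $X$, so it is at least $\int_0^M(1-s/M)^d\,ds=M/(d+1)$.
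\end{proof}

Put $m=\lceil\sqrt{f(3,\epsilon)}\,\rceil$. Take the $m^2$ planks of width $\epsilon$ with normal vectors $(a,1)$, where $a\in\{\frac1m,\frac2m,\ldots,1\}^2$. The angle $\theta$ between any two of these vectors satisfies
\begin{equation}\label{eqangle}
\sin\theta=\frac{|(a,1)\times(b,1)|}{|(a,1)|\,|(b,1)|}\ge\frac{|a-b|}{3}\ge\frac1{3m}.
\end{equation}
By the choice of $m$, these planks permit a non-dissective covering $P'_1,\ldots,P'_{m^2}$ of $K_0=B^3$. Being connected, $K_i$ lies in one of the two open half-spaces that make up the complement of $P'_i$. Call this half-space $H_i$. Then
$$K_i=B^3\cap H_1\cap\cdots\cap H_i,$$
and the pieces $X_i:=K_{i-1}\cap P'_i$ partition the ball into convex sets.

\begin{lem}\label{lem2}
For every $i$, we have $\Vol X_i\le 51m\epsilon^2$.
\end{lem}

\begin{proof}
Assume that $\Vol X_i>0$, so that the centroid $x$ of $X_i$ is an interior point of $P'_i$. Let $u$ be the unit normal vector of $P_i'$ pointing away from $H_i$. The point $x+\epsilon u$ belongs neither to $P'_i$ nor to $H_i$, so it is not in $K_{i-1}$. Thus, the segment from $x$ to $x+\epsilon u$ leaves either $B^3$ or some $H_j$ with $j<i$. Let $\Pi$ be the tangent plane of $B^3$ at the exit point in the first case, and the boundary plane of $H_j$ in the second. By Lemma~\ref{lem1}, the piece $X_i$ lies on one side of $\Pi$ and within distance $4\epsilon$ of it.

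In the first case, $X_i$ lies in a cap of height at most $4\epsilon$, so its volume is at most $\pi(4\epsilon)^2<51\epsilon^2$. In the second, it lies in $P'_i$ and in a plank of width $4\epsilon$ parallel to $P'_j$. By~\eqref{eqangle}, these two planks meet in a prism whose cross-section has area $4\epsilon^2/\sin\theta\le12m\epsilon^2$. The ball has diameter $2$, so $\Vol X_i\le24m\epsilon^2$.
\end{proof}

Summing over the $m^2$ pieces, we get $51m^3\epsilon^2\ge4\pi/3$, whence $m^3\ge\epsilon^{-2}/13$. Therefore $f(3,\epsilon)\ge m^2/4\ge\epsilon^{-4/3}/25$. \qed

\section{Proof of Theorem~\ref{thm1} -- Upper bound}\label{sec3}

Suppose that we are given more than $378\epsilon^{-3/2}$ planks of width $\epsilon$. Each normal vector has a coordinate of largest absolute value, and for at least a third of the planks this is the same coordinate, say the last one. We use only these planks, of which there are more than $126\epsilon^{-3/2}$. Each has a normal vector $(a,1)$ with $a\in[-1,1]^2$, and we call $a$ its \emph{slope}. For a point $x=(y,z)\in\R^2\times\R$, write
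$$\ell_a(x):=\langle a,y\rangle+z.$$
Note that $|\ell_a|<2$ on $B^3$. To \emph{place a plank of slope $a$ at level $h$} means to translate it to the position
$$\big\{x:\ h-\epsilon\sqrt{1+|a|^2}\le\ell_a(x)\le h\big\}.$$

Let $N$ be a set of $\lceil4\pi/\sqrt\epsilon\,\rceil\le14\epsilon^{-1/2}$ equally spaced points on the circle of radius $4$ about the origin of $\R^2$. Every point of this circle is within distance $\sqrt\epsilon$ of $N$. The next lemma is the observation behind the approximation method of~\cite{Du74,BrI75}.

\begin{lem}\label{lem3}
For every $s\in[-1,1]^2$ and every $y\in\R^2$ with $|y|\le1$, there is a point $p\in N$ such that, for all $a\in\R^2$,
$$|p-a|\le|p-s|\quad\Longrightarrow\quad\langle s,y\rangle\le\langle a,y\rangle+\epsilon/2.$$
\end{lem}

\begin{proof}
It is enough to treat unit vectors $y$. The ray from $s$ in direction $y$ meets the circle at a point $q$ with $|q-s|>2$. Choose $p\in N$ with $|p-q|\le\sqrt\epsilon\le 1$. The component of $p-s$ along $y$ is $\mu:=\langle p-s,y\rangle\ge1$, and its component orthogonal to $y$ has length at most $\sqrt\epsilon$. If $|p-a|\le|p-s|$, then
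\[
\langle p-a,y\rangle\le|p-s|\le\sqrt{\mu^2+\epsilon}\le\mu+\epsilon/2=\langle p-s,y\rangle+\epsilon/2.\qedhere
\]
\end{proof}

Set $h_r=2-r\epsilon/2$ and $R=\lceil8/\epsilon\rceil\le9/\epsilon$. For $r=0,1,\ldots,R-1$, perform the following round.
\begin{quote}
\emph{For each $p\in N$ in turn, take an unused plank whose slope is nearest to $p$, and place it at level $h_r$.}
\end{quote}
This takes $R|N|\le126\epsilon^{-3/2}$ planks, so at least one plank is never used. We claim that, once $r$ rounds have been completed,
\begin{equation}\label{eqinv}
\ell_s(x)\le h_r\quad\text{for every uncovered $x\in B^3$ and every unused slope $s$.}
\end{equation}

This is clear for $r=0$. Suppose that it holds for some $r<R$, and let $a$ be the slope of a plank placed in the next round. By~\eqref{eqinv}, the uncovered set lies in $\{\ell_a\le h_r\}$. Hence, placing the plank simply intersects the uncovered set with an open half-space, on which $\ell_a<h_r-\epsilon$. In particular, the uncovered set remains convex at every step.

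At the end of this round, let $x=(y,z)$ be an uncovered point and let $s$ be the slope of an unused plank. Take the point $p$ given by Lemma~\ref{lem3}, and let $a$ be the slope chosen for $p$ in this round. Since $s$ was available at that moment, we have $|p-a|\le|p-s|$. Consequently,
$$\ell_s(x)\le\ell_a(x)+\epsilon/2<h_r-\epsilon/2=h_{r+1},$$
which proves the claim.

Finally, apply~\eqref{eqinv} with $r=R$ to a plank that was never used. As $h_R\le-2$ and $\ell_s>-2$ on $B^3$, no point is left uncovered. Thus, $f(3,\epsilon)\le378\epsilon^{-3/2}+1\le400\epsilon^{-3/2}$, and Theorem~\ref{thm1} is proved. \qed

\section{Proof of Theorem~\ref{thm2}}\label{sec4}

In this section, the implied constants depend only on $d$.

For the upper bound, repeat Section~\ref{sec3} with a $1/d$ fraction of the planks, whose slopes now lie in $[-1,1]^{d-1}$. Replace the circle by the sphere of radius $\sqrt d+2$ in $\R^{d-1}$, and let $N$ be a set of $O(\epsilon^{-(d-2)/2})$ points on it that comes within $\sqrt\epsilon$ of every point of the sphere. Lemma~\ref{lem3} holds with the same proof. Since $|\ell_a|<d$ on $B^d$, we can take $h_r=d-r\epsilon/2$ and $R=\lceil4d/\epsilon\rceil$. The construction uses $R|N|=O(\epsilon^{-d/2})$ planks.
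\smallskip

For the lower bound, we replace the grid of Section~\ref{sec2} by random vectors, as is customary in Heilbronn-type problems (compare~\cite{Le08}). Put
$$n=f(d,\epsilon),\qquad t=\lfloor d\log_2n\rfloor+1,\qquad k=d+t,\qquad\Delta=\frac{t}{2en}.$$

\begin{lem}\label{lem4}
There are $n$ nonzero vectors in $[-1,1]^d$ such that among any $k$ of them, some $d$ have a determinant of absolute value at least $\Delta$.
\end{lem}

\begin{proof}
Choose the vectors independently and uniformly. Almost surely, any $d$ of them are linearly independent. Suppose that some $k$ of them violate the condition, and among these select $d$ whose determinant is largest in absolute value. By Cramer's rule, the other $t$ are linear combinations of the selected ones with coefficients in $[-1,1]$. So they lie in a parallelepiped of volume less than $2^d\Delta$ that depends only on the $d$ selected vectors. The probability that such $d+t$ vectors exist is at most
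\[
\binom nd\binom nt\Delta^t\le n^d\Big(\frac{en\Delta}{t}\Big)^t=n^d2^{-t}<1.\qedhere
\]
\end{proof}

Consider a non-dissective covering of $B^d$ by $n$ planks of width $\epsilon$ with these normal vectors, and define $H_i$ and $X_i$ as in Section~\ref{sec2}. Fix a piece $X_i$ of positive volume, with centroid $x$, and let $u$ be the unit normal vector of $P_i'$ pointing away from $H_i$. Set $\rho=(k+1)\epsilon=O(\epsilon\log n)$. The half-ball
$$D=\{x':\ |x'-x|\le\rho,\ \langle x'-x,u\rangle\ge0\}$$
is disjoint from $H_i$, and hence from $K_i$.

If $D\not\subset B^d$, then $x$ is within distance $\rho$ of a tangent hyperplane of $B^d$. By Lemma~\ref{lem1}, the piece $X_i$ lies in a cap of height at most $(d+1)\rho$, so $\Vol X_i=O(\rho^{(d+1)/2})$.

If $D\subset B^d$, then $D$ is covered by $P'_1,\ldots,P'_i$. As $D$ contains a ball of diameter $(k+1)\epsilon$, Bang's theorem shows that at least $k$ of the planks $P'_j$ with $j<i$ meet $D$. For each of them, the boundary of $H_j$ is within distance $\rho$ of $x$. By Lemma~\ref{lem1}, the piece $X_i$ lies in a plank of width $(d+1)\rho$ parallel to $P'_j$. By Lemma~\ref{lem4}, some $d$ of these wider planks have unit normal vectors whose determinant is at least $d^{-d/2}\Delta$ in absolute value. Their intersection contains $X_i$ and has volume $O(\rho^d/\Delta)=O(n\epsilon^d(\log n)^{d-1})$.

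Adding up the volumes of the $n$ pieces, we obtain
$$\Vol B^d=O\big(n(\epsilon\log n)^{(d+1)/2}\big)+O\big(n^2\epsilon^d(\log n)^{d-1}\big).$$
We already know that $n=O(\epsilon^{-d/2})$. Hence $\log n=O(\log(1/\epsilon))$, and the first term tends to $0$ with $\epsilon$. For small $\epsilon$, the second term is therefore bounded below by a positive constant, which is the required inequality. The other values of $\epsilon$ are handled by decreasing $c_d$. \qed

\section{Concluding remarks}\label{sec5}

\textbf{1.} Theorem~\ref{thm2} leaves only a logarithmic gap. For $d=3$, it gives
$$c_3\,\epsilon^{-3/2}/\log(1/\epsilon)\le f(3,\epsilon)\le C_3\,\epsilon^{-3/2}.$$
We do not know whether the logarithm can be removed.
\smallskip

\textbf{2.} The algorithm in~\cite{KuP26} maximizes a linear function over the uncovered set for each plank. The one in Section~\ref{sec3} never examines that set, because the levels are fixed in advance. It is enough to sort $O(\epsilon^{-3/2})$ slopes by their distance from each point of $N$, and to scan each sorted list once. This takes $O(\epsilon^{-2}\log(1/\epsilon))$ operations on real numbers.

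\begin{thebibliography}{99}

\bibitem{AHY08} P. K. Agarwal, S. Har-Peled, and H. Yu, Robust shape fitting via peeling and grating coresets, \emph{Discrete Comput. Geom.} 39 (2008), 38--58.

\bibitem{AkP26} A. Akopyan and A. Polyanskii, A short proof of Ball's plank theorem, arXiv:2609.36163 (2026).

\bibitem{BaY26} E. Bakaev and A. Yehudayoff, Volume stability of plank covers, arXiv:2609.30409 (2026).

\bibitem{Ban51} T. Bang, A solution of the ``plank problem'', \emph{Proc. Amer. Math. Soc.} 2 (1951), 990--993.

\bibitem{BoF34} T. Bonnesen and W. Fenchel, \emph{Theorie der konvexen K\"orper}, Springer, Berlin, 1934.

\bibitem{BrI75} E. M. Bronshteyn and L. D. Ivanov, The approximation of convex sets by polyhedra, \emph{Siberian Math. J.} 16 (1975), 852--853.

\bibitem{Ch06} T. M. Chan, Faster core-set constructions and data-stream algorithms in fixed dimensions, \emph{Comput. Geom.} 35 (2006), 20--35.

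\bibitem{Du74} R. M. Dudley, Metric entropy of some classes of sets with differentiable boundaries, \emph{J. Approx. Theory} 10 (1974), 227--236.

\bibitem{Gr81} H. Groemer, On coverings of convex sets by translates of slabs, \emph{Proc. Amer. Math. Soc.} 82 (1981), 261--266.

\bibitem{KuP17} A. Kupavskii and J. Pach, From Tarski's plank problem to simultaneous approximation, \emph{Amer. Math. Monthly} 124 (2017), 494--505.

\bibitem{KuP26} A. Kupavskii and J. Pach, Non-dissective coverings by planks, in: \emph{42nd International Symposium on Computational Geometry (SoCG 2026)}, LIPIcs 367, Article 67; arXiv:2511.20047.

\bibitem{Le08} H. Lefmann, Distributions of points in the unit square and large $k$-gons, \emph{European J. Combin.} 29 (2008), 946--965.

\bibitem{MaP83} E. Makai Jr. and J. Pach, Controlling function classes and covering Euclidean space, \emph{Studia Sci. Math. Hungar.} 18 (1983), 435--459.

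\bibitem{Tar32} A. Tarski, Uwagi o stopniu r\'ownowa\.zno\'sci wielok\k{a}t\'ow, \emph{Parametr} 2 (1932), 310--314.

\bibitem{YAPV08} H. Yu, P. K. Agarwal, R. Poreddy, and K. R. Varadarajan, Practical methods for shape fitting and kinetic data structures using coresets, \emph{Algorithmica} 52 (2008), 378--402.

\end{thebibliography}

\end{document}
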